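\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title{Refractor surfaces for extended light sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the near-field refractor problem when the source is not a point. Prescribing the irradiance is then a nonlocal problem which contains a deconvolution. We prove that it has exact smooth solutions. Our main result is that a uniform source of any size and shape can produce any smooth positive irradiance on any compact target, provided that the two inequalities imposed by conservation of energy and of \'etendue hold strictly. The number of smooth lenses needed depends only on the refractive index: for ordinary glass, fifteen lenses and three stops suffice. For a small source and a narrow target, one refraction suffices. The proofs identify the linearized problem with a generalized Radon transform and use the Nash--Moser theorem.
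\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Light travels upward in $\R^{n+1}$, $n\ge2$, from the plane $\{x_{n+1}=0\}$ to the receiver $\Sigma=\{x_{n+1}=H\}$, which we identify with $\R^n$. A ray crossing a horizontal plane is recorded by a pair $(x,p)\in\R^n\times\R^n$. Here $x$ is the point of crossing, and $p$ is the horizontal part of the unit direction multiplied by the refractive index. The measure $dx\,dp$ is called \emph{\'etendue}. It is preserved by propagation and by Snell's law \cite{Lu}.

An \emph{extended source} is a bounded open set $S$ of rays leaving the first plane. It carries the flux $L\,dx\,dp$, where the radiance $L$ is constant. On its way the light is refracted without loss by smooth surfaces, and it may be absorbed by opaque stops. The irradiance at $z\in\Sigma$ is
\[
I(z)=L\,\big|\{p:\ \text{a ray of $S$ arrives at $\Sigma$ with coordinates }(z,p)\}\big|.
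\]
Given a compact set $V\subset\Sigma$ and a function $g$ which is smooth near $V$, we look for surfaces such that
\begin{equation}\label{problem}
I=g\quad\text{on }V.
\end{equation}

If the source shrinks to a point and there is one surface, this becomes the near-field refractor problem. Karakhanyan and Sabra \cite{KS} derived its Monge--Amp\`ere type equation and studied the smoothness of its solutions. For an extended source, $I$ is an average of point source irradiances, so \eqref{problem} is no longer a differential equation. Each point of a surface projects a whole image of the source onto $\Sigma$, and the resulting blur has to be undone.

There is also a new obstruction. Let $L=1$, let both planes lie in air, and ask that all light arrive with $p$ in a given open subset $\Theta$ of the unit ball. Then every optical system satisfies $\int I\le|S|$ and $I\le|\Theta|$. Our main result says that nothing else stands in the way. Its hypotheses are the strict forms of these two inequalities:
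\begin{itemize}
\item[$\mathbf{H1}^\circ$] $\int_V g<|S|$, that is, the source has enough energy.
\item[$\mathbf{H2}^\circ$] $0<g<|\Theta|$ on $V$, that is, the source is bright enough.
\end{itemize}

We now describe the contents. Let $B_r$ be the ball of radius $r$ about the origin of $\R^n$. On the set $\mathcal K=\ov B_1\times\ov B_4\times\ov B_6\times[-1,1]$ define
\[
\Phi_0(\eta,z,\xi,s)=\tfrac12|\xi|^2-\xi\cdot(\eta+z)+s .
\]
If $\Phi$ is close to $\Phi_0$ in $C^2(\mathcal K)$ and $\|u\|_{C^2(\ov B_6)}\le\frac1{10}$, then $\xi\mapsto\Phi(\eta,z,\xi,u(\xi))$ is uniformly convex and has exactly one critical point. Let $\V(\eta,z)$ be the critical value, and put
\begin{equation}\label{defG}
G[\Phi,u](z)=\int_{B_1}\big|\det D^2_{\eta z}\V(\eta,z)\big|\,d\eta .
\end{equation}
In Section \ref{sec:prelim} we recall that $G$ is the irradiance produced by a surface $u$ lit through a round window, and we linearize it. Note that $G[\Phi_0,0]=|B_1|$. In Section \ref{sec:control} we prove that such a surface can impose any small smooth change of irradiance on a fixed ball.

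\begin{theorem}\label{thm:control}
There are an integer $m$ and a number $\delta_0>0$, depending only on $n$, with the following property. If $\Phi\in C^\infty(\mathcal K)$ and $h\in C^\infty(\ov B_{1/4})$ satisfy
\[
\|\Phi-\Phi_0\|_{C^m}\le\delta_0,\qquad \big\|h-|B_1|\big\|_{C^m}\le\delta_0,
\]
then there is $u\in C^\infty(\ov B_6)$ with $\|u\|_{C^2}\le\frac1{10}$ and $G[\Phi,u]=h$ on $\ov B_{1/4}$.
\end{theorem}

Thus a weak auxiliary beam can turn a good approximate solution of \eqref{problem} into an exact one. In Section \ref{sec:one} we use this in the physical setting of \cite{KS}, where one interface separates two media. The source lies in a medium of index $\kappa\ne1$ and the receiver in a medium of index $1$. We write $\kappa_0=\min(\kappa,1/\kappa)$.

\begin{theorem}\label{thm:one}
Let $H=1$. Let the source be the disc $B_\eps$, radiating in all upward directions with $L=(\kappa\eps)^{-n}|B_1|^{-1}$, so that its intensity in the direction $X\in\Sp^n$ is $f(X)=X_{n+1}$. Let $\mathcal U$ be a spherical cap whose closure lies in $\{\kappa_0<X_{n+1}<1\}$. There is $\beta=\beta(n,\kappa,\mathcal U)>0$ such that the following holds.

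Suppose that $V\subset B_\beta$ is compact, that $g$ is smooth and positive near $V$, and that $\int_Vg<\int_{\mathcal U}f$. Then for all sufficiently small $\eps$ there is an interface, made of two $C^\infty$ faces and an opaque wall, for which $I=g$ on $V$. Every ray that reaches $\Sigma$ is refracted exactly once.
\end{theorem}

In Section \ref{sec:main} we treat sources and targets of arbitrary size. The lenses have index $1/\kappa>1$ and stand in air. Let $k$ be the least positive integer with $\kappa^{2k}\le1-\kappa^2$.

\begin{theorem}\label{thm:main}
Let $S\subset\R^n\times B_1$ be bounded and open, let $L=1$, and let $\Theta\subset B_1$ be open. Let $V$ be compact, and let $g$ be smooth near $V$ and satisfy $\mathbf{H1}^\circ$ and $\mathbf{H2}^\circ$. Then for every sufficiently large $H$ there is a system of $2k+13$ lenses with $C^\infty$ faces and three plane stops, such that all rays reaching $\Sigma$ have $p\in\Theta$ and
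\[
I=g\quad\text{on }V.
\]
If the index of the glass is at least $\sqrt2$, the system has fifteen lenses.
\end{theorem}

The hypotheses are sharp except for the cases of equality. The target need not be convex or connected. The flux that is absorbed or misses $V$ equals $|S|-\int_Vg$, which may be as small as we like. At the same time $g$ may be as close as we like to the thermodynamic bound $|\Theta|$.

Some questions remain open. We do not know the least number of lenses in Theorem \ref{thm:main}, or whether $H$ can be prescribed there. We do not know whether the target in Theorem \ref{thm:one} has to be narrow. Sources of variable radiance are not treated.

For point sources the theory is well developed. Weak solutions of the near-field refractor problem were constructed by Guti\'errez and Huang \cite{GH2}. Their regularity is studied in \cite{KS,GT}, following \cite{MTW} and the work \cite{KW} on reflectors. The general framework of generated Jacobian equations is developed in \cite{Tr,GK,JT}, and lenses with two faces are considered in \cite{GS}. In all of this work a single incoming ray passes through each point of the surface.

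For extended sources, designs with $n=1$ come from the edge-ray method \cite{RW,WMB}. For $n=2$ the problem is usually treated by numerical optimization, see \cite{FCR} and the recent paper \cite{HKAI}, where the remaining blur is attributed to the \'etendue of the source. Turaev \cite{Tu} and Glutsyuk \cite{Gl} proved that symplectic maps can be approximated by compositions of maps of thin lens type and of reflections, respectively. Katok \cite{Ka} showed that symplectic maps can rearrange volume almost arbitrarily. Results of this kind lead to approximate solutions, with no bound on the number of surfaces. We know of no earlier theorem that solves \eqref{problem} exactly for general smooth $g$ when $n\ge2$.

Several of our tools are classical. The composition of a generalized Radon transform with its adjoint is a pseudodifferential operator under suitable conditions \cite{GuS}, and it is stable under perturbation of the family of curves \cite{FSU}. We prove the tame form of these facts that we need. Splitting a beam into channels is the principle of the fly's eye integrator \cite{WMB}. The aplanatic menisci of Section \ref{sec:main} are those of microscope objectives, and the recursion \eqref{rec} is the H\'enon form used in \cite{Tu}.

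\medskip
\noindent\textbf{List of Notations}
\[
\begin{array}{ll}
e=(0,\dots,0,1) & \text{the vertical direction in }\R^{n+1},\\
\eta,\ \xi,\ z & \text{points of a window, of a refracting face, and of the receiver},\\
\T=\R^n/(10\mathbb Z)^n & \text{the torus on which the linear problem is solved},\\
\|\cdot\|_s & \text{the norm of the Sobolev space }H^s(\T),\\
m,\ \delta_0 & \text{the constants of Theorem \ref{thm:control}}.
\end{array}
\]

\section{Preliminaries and main formulae}\label{sec:prelim}

\subsection{Irradiance and optical length}
Consider a beam that fills a window parametrized by $\eta\in B_1$. The window is either a disc source or the opening of a stop. Suppose that every point $z$ of a region of $\Sigma$ is joined to every $\eta$ by exactly one ray of the beam, which depends smoothly on $(\eta,z)$. If this ray has optical length $\ell(\eta,z)$, it arrives with $p=\na_z\ell$, see \cite{Lu}. Hence the beam has irradiance
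\[
I(z)=L\int_{B_1}|\det D^2_{\eta z}\ell|\,d\eta .
\]

Suppose that one of the surfaces has the form $\xi\mapsto P(\xi,u(\xi))$, where $P(\xi,s)$ are local coordinates in $\R^{n+1}$. Let $\Psi(\eta,z,\xi,s)$ be the optical length from $\eta$ to $P(\xi,s)$ plus the optical length from $P(\xi,s)$ to $z$. By Fermat's principle the rays correspond to the critical points of $\xi\mapsto\Psi(\eta,z,\xi,u(\xi))$, and $\ell$ is the critical value. Terms depending on $\eta$ alone or on $z$ alone do not affect $D^2_{\eta z}\ell$. So, for constants $b\ne0$ and $r>0$,
\begin{equation}\label{scaling}
\Psi(\eta,rz,\xi,s)=b\,\Phi(\eta,z,\xi,s)+\Psi_1(\eta)+\Psi_2(z)
\quad\Longrightarrow\quad I(rz)=L\,|b/r|^n\,G[\Phi,u](z).
\end{equation}

\subsection{The linearized irradiance}
Until the end of Section \ref{sec:control}, $(\Phi,u)$ lies in a small neighborhood of $(\Phi_0,0)$ in $C^\infty(\mathcal K)\times C^\infty(\ov B_6)$. Let $\xi(\eta,z)$ be the critical point, and put
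\[
\mathbf p=-\na_z\V,\qquad c(\eta,z)=\Phi_s\big(\eta,z,\xi,u(\xi)\big)\big|_{\xi=\xi(\eta,z)},\qquad N(\eta,z)=\operatorname{cof}(D_\eta\mathbf p)\,\eta .
\]
At $(\Phi_0,0)$ we have $\xi=\mathbf p=\eta+z$, $c=1$ and $N=\eta$.

\begin{lemma}\label{lem:lin}
The derivative of $G$ with respect to $u$ is
\begin{equation}\label{lin}
\mathcal Rw(z)=-\int_{\Sp^{n-1}}N(\omega,z)\cdot\na_z\big[c(\omega,z)\,w(\xi(\omega,z))\big]\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi(\eta,z)$ is a critical point, the variation of $\V$ in the direction $w$ is $c\,w(\xi)$. Hence the variation of $\mathbf p$ is $\dot{\mathbf p}=-\na_z[c\,w(\xi)]$. We have $G=\int_{B_1}\det D_\eta\mathbf p\,d\eta$, and the rows of a cofactor matrix are divergence free. Therefore
\[
\mathcal Rw=\int_{B_1}\operatorname{cof}(D_\eta\mathbf p):D_\eta\dot{\mathbf p}\,d\eta=\int_{\p B_1}N\cdot\dot{\mathbf p}\,d\omega .\qedhere
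\]
\end{proof}

So only the rays through the rim of the window contribute, and $\mathcal R$ integrates over hypersurfaces close to the unit spheres $|\xi-z|=1$. At $(\Phi_0,0)$ it is the self-adjoint convolution operator
\[
Mw(z)=-\int_{\Sp^{n-1}}\omega\cdot\na w(z+\omega)\,d\omega=-\int_{B_1}\Delta w(z+\eta)\,d\eta .
\]

\subsection{The Nash--Moser theorem}
We use the terminology of Hamilton \cite{Ha}. The smooth functions on a product of closed balls, intervals and closed manifolds form a tame space. Differentiation, multiplication, composition, inversion of diffeomorphisms, integration in some of the variables, and Seeley's extension operator are smooth tame maps. In particular $\xi$, $c$,  $N$ and $G$ are smooth tame functions of $(\Phi,u)$. We need two further results.
\begin{enumerate}
\item[(NM1)] If a smooth tame family of linear maps is invertible, and the family of inverses is tame and continuous, then that family is smooth tame \cite[II.3.1.1]{Ha}.
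\item[(NM2)] Let $F$ be a smooth tame map from an open subset of a tame space to a tame space. If its derivative has a smooth tame family of right inverses, then $F$ maps every neighborhood of a point onto a neighborhood of the image point \cite[III.1.1.3]{Ha}.
\end{enumerate}

\section{Exact control by one surface}\label{sec:control}

The operator $\mathcal R$ is not elliptic, since the symbol of $M$ vanishes on infinitely many spheres. These zeros come from the interference of antipodal points of $\Sp^{n-1}$. They play no role if we ask for control only on a ball of diameter less than $2$.

\subsection{Kernels in polar coordinates}
For $\sigma\in C^\infty(\T\times[0,2]\times\Sp^{n-1})$ vanishing where $\rho\ge7/4$, put
\[
K_\sigma h(z)=\int_{\Sp^{n-1}}\int_0^2\sigma(z,\rho,\theta)\,h(z+\rho\theta)\,\rho^{n-2}\,d\rho\,d\theta,\qquad h\in C^\infty(\T).
\]

\begin{lemma}\label{lem:K}
We have $\|K_\sigma h\|_0\le C\|\sigma\|_{C^{2n+1}}\|h\|_{1-n}$ and $\p_iK_\sigma h=K_\sigma\p_ih+K_{\p_{z_i}\sigma}h$.
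\end{lemma}

\begin{proof}
The identity is clear. For the estimate, suppose first that $\sigma$ does not depend on $z$. Then $K_\sigma$ is a Fourier multiplier, whose symbol is the Fourier transform of $|y|^{-1}\sigma(|y|,y/|y|)$. The dyadic piece of this function at $|y|\sim2^{-j}$ has Fourier transform at most
\[
C\|\sigma\|_{C^n}\,2^{-j(n-1)}\min\{1,(2^{-j}|\zeta|)^{-n}\}.
\]
Summing over $j$ bounds the symbol by $C\|\sigma\|_{C^n}(1+|\zeta|)^{1-n}$. In general we expand $\sigma$ in a Fourier series in $z$. The coefficient of index $l\in\mathbb Z^n$ has $C^n$ norm at most $C(1+|l|)^{-n-1}\|\sigma\|_{C^{2n+1}}$, and we sum over $l$.
\end{proof}

\subsection{Back-projection}
Fix $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $\ov B_{1/4}$, and $\chi_1\in C_c^\infty(B_{5/2})$ equal to $1$ on $B_2$. For $h\in C^\infty(\T)$ we regard $\chi h$ as a function on $\R^n$. For $\omega\in\Sp^{n-1}$, the map $z\mapsto\xi(\omega,z)$ is close to a translation on $\ov B_4$. It therefore has an inverse $\xi\mapsto\hat z(\omega,\xi)$ on $\ov B_{5/2}$. Define
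\[
Qh(\xi)=\chi_1(\xi)\int_{\Sp^{n-1}}\omega'\cdot\big(\na(\chi h)\big)\big(\hat z(\omega',\xi)\big)\,d\omega' .
\]
At $(\Phi_0,0)$ this is $\chi_1M(\chi h)$.

\begin{lemma}\label{lem:normal}
There are functions $\sigma_\alpha$, $|\alpha|\le2$, which are smooth tame functions of $(\Phi,u)$, such that
\[
\chi\,\mathcal RQh=\sum_{|\alpha|\le2}K_{\sigma_\alpha}\p^\alpha(\chi h).
\]
\end{lemma}

\begin{proof}
For $|z|\le1/2$ we have $\chi_1=1$ near $\xi(\omega,z)$. Put $Z(z,\omega,\omega')=\hat z(\omega',\xi(\omega,z))$. By \eqref{lin} and the chain rule,
\[
\chi\mathcal RQh(z)=\sum_{|\alpha|\le2}\iint a_\alpha(z,\omega,\omega')\,\big(\p^\alpha(\chi h)\big)\big(Z(z,\omega,\omega')\big)\,d\omega\,d\omega',
\]
where $a_\alpha$ is smooth and vanishes for $z$ outside the support of $\chi$. The map $Z$ is close to $z+\omega-\omega'$. Moreover
\begin{equation}\label{diag}
Z(z,\omega,\omega)=z\quad\text{for all }(\Phi,u).
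\end{equation}
If $|\omega-\omega'|\ge5/4$ then $|Z|>1/2$ and the integrand vanishes. Inserting a cutoff, we may thus assume that $a_\alpha=0$ for $|\omega-\omega'|\ge3/2$. In particular antipodal pairs do not occur.

Let $\mathcal O$ be the manifold of orthonormal pairs in $\R^n$. Write
\[
\omega-\omega'=\rho_0\theta_0,\qquad \omega+\omega'=\sqrt{4-\rho_0^2}\;\nu_0,\qquad(\rho_0,\theta_0,\nu_0)\in[0,\tfrac74]\times\mathcal O .
\]
Then $d\omega\,d\omega'$ is a constant multiple of $\rho_0^{n-2}(4-\rho_0^2)^{(n-3)/2}d\rho_0$ times the invariant measure of $\mathcal O$. By \eqref{diag}, $Z-z=\rho_0W$, where $W(z,\rho_0,\theta_0,\nu_0)$ is smooth up to $\rho_0=0$ and close to $\theta_0$.

Put $\rho=\rho_0|W|$ and $\theta=W/|W|$, and let $\nu$ be the normalized projection of $\nu_0$ onto $\theta^\perp$. For each $z$, the map $(\rho_0,\theta_0,\nu_0)\mapsto(\rho,\theta,\nu)$ is close to the identity and preserves the boundary $\rho_0=0$. So it is a diffeomorphism onto a set containing $[0,\frac{13}8]\times\mathcal O$. In the new variables $Z=z+\rho\theta$, and $\rho_0^{n-2}$ is a smooth multiple of $\rho^{n-2}$. Integrating in $\nu$ gives the stated form. Every operation used is smooth tame.
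\end{proof}

\subsection{A tame inverse}
Put $\mu=3-n$, and define an operator on $\T$ by
\[
\mathcal Ah=\chi\,\mathcal RQh+(1-\chi)(1-\Delta)^{\mu/2}\big((1-\chi)h\big).
\]
On $\ov B_{1/4}$ we have $\mathcal Ah=\mathcal RQh$.

\begin{lemma}\label{lem:inv}
For $(\Phi,u)$ near $(\Phi_0,0)$, the operator $\mathcal A$ is invertible on $C^\infty(\T)$, and the family of inverses is smooth tame.
\end{lemma}

\begin{proof}
Let $\mathcal A_0$ be the operator at $(\Phi_0,0)$. Its first term is $\chi M^2\chi$. The symbol of $M$ is $|\zeta|^2\widehat{\mathbf 1}_{B_1}(\zeta)$. By the asymptotics of Bessel functions, for large $|\zeta|$ the symbol of $M^2$ equals
\[
|\zeta|^{3-n}\big(2|a|^2+a^2e^{2i|\zeta|}+\bar a^2e^{-2i|\zeta|}\big),
\]
where $a(\zeta)$ is an elliptic symbol of order zero. The convolution kernels of the two oscillating terms are smooth away from the sphere of radius $2$, whereas the support of $\chi$ has diameter at most $1$. Hence $\chi M^2\chi$ is a pseudodifferential operator with principal symbol $2|a|^2\chi^2|\zeta|^\mu$. It follows that $\mathcal A_0$ is elliptic of order $\mu$. It is symmetric, and
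\[
\langle\mathcal A_0h,h\rangle=\|M(\chi h)\|^2_{L^2(\R^n)}+\|(1-\chi)h\|_{\mu/2}^2 .
\]
Convolution with a nonzero compactly supported distribution is injective on $C_c^\infty(\R^n)$, as one sees by taking Fourier transforms. So $\mathcal A_0h=0$ forces $\chi h=(1-\chi)h=0$. Therefore $\mathcal A_0:H^\mu\to H^0$ is an isomorphism.

By Lemmas \ref{lem:K} and \ref{lem:normal}, $\mathcal A-\mathcal A_0$ has small norm from $H^\mu$ to $H^0$ when $(\Phi,u)$ is near $(\Phi_0,0)$. Thus $\mathcal A:H^\mu\to H^0$ is also an isomorphism, and
\begin{equation}\label{low}
\|h\|_\mu\le C\|\mathcal Ah\|_0
\end{equation}
with a uniform constant. Put $\Lambda_j=1+\max_\alpha\|\sigma_\alpha\|_{C^{2n+1+j}}$. We may assume that $\Lambda_0$ is bounded. For a derivative $\p^\gamma$ of order $j$, Lemma \ref{lem:K} gives
\[
\|[\p^\gamma,\mathcal A]h\|_0\le C_j\sum_{i<j}\Lambda_{j-i}\|h\|_{\mu+i}.
\]
Applying \eqref{low} to difference quotients, we see inductively that $h$ is smooth whenever $\mathcal Ah$ is. Applying \eqref{low} to $\p^\gamma h$, and using induction on $j$ and the interpolation inequalities, we get
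\[
\|h\|_{\mu+j}\le C_j\big(\|\mathcal Ah\|_j+\Lambda_j\|\mathcal Ah\|_0\big).
\]
So the family of inverses is tame. It is continuous because $\mathcal A^{-1}-\mathcal A'^{-1}=\mathcal A^{-1}(\mathcal A'-\mathcal A)\mathcal A'^{-1}$. Now apply (NM1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:control}}
Consider the smooth tame map
\[
F(\Phi,u)=\big(\Phi,\ G[\Phi,u]\big|_{\ov B_{1/4}}\big).
\]
Let $\mathcal E:C^\infty(\ov B_{1/4})\to C^\infty(\T)$ be Seeley's extension. Since $\mathcal A=\mathcal RQ$ on $\ov B_{1/4}$, a right inverse of the derivative of $F$ is
\[
(\dot\Phi,\dot h)\longmapsto\big(\dot\Phi,\ Q\mathcal A^{-1}\mathcal E(\dot h-D_\Phi G\,\dot\Phi)\big).
\]
This family is smooth tame by Lemma \ref{lem:inv}. By (NM2), the image of any neighborhood of $(\Phi_0,0)$ contains a $C^\infty$ neighborhood of $(\Phi_0,|B_1|)$. Such a neighborhood contains all smooth pairs in some $C^m$ ball. \qed

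\section{A single refraction}\label{sec:one}

The refractor of Theorem \ref{thm:one} has a large face, which solves a point source problem, and a small face near the source, which removes the error.

\subsection{The A3 condition and the large face}
A surface $\{\rho(X)X\}$ refracts the direction $X$ into the direction $Y$ when its normal is parallel to $Y-\kappa X$. For $X\cdot Y>\kappa_0$ this means that
\[
\na\log\rho(X)=\na_X\mathsf c(X,Y),\qquad \mathsf c(X,Y)=-\log|X\cdot Y-\kappa|,
\]
where gradients are taken on the sphere, see \cite{GH1}.

We use the following theorem of Trudinger and Wang \cite{TW}. Let a smooth cost $\mathsf c$ be such that $Y\mapsto\na_X\mathsf c$ and $X\mapsto\na_Y\mathsf c$ are embeddings. Let two smooth domains be mapped by these embeddings onto uniformly convex sets. Suppose that $\na_X^2\mathsf c$, as a function $A(X,P)$ of $X$ and $P=\na_X\mathsf c$, satisfies the A3 condition
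\[
D^2_{P_kP_l}A_{ij}\,v_iv_jw_kw_l>0\quad\text{for nonzero }v\perp w .
\]
Then any two densities of equal mass, smooth and positive on the closed domains, are matched by a smooth diffeomorphism $T$ such that $\na_X\mathsf c(X,T(X))$ is a gradient.

\begin{proposition}\label{prop:point}
Let $\mathcal U,\mathcal U^*$ be spherical caps with $X\cdot Y>\kappa_0$ on the product of their closures. Let $f,f^*$ be smooth and positive on the closed caps, with equal integrals. Then there is a smooth surface $\{\rho(X)X:X\in\mathcal U\}$ whose map of directions $T:\mathcal U\to\mathcal U^*$ is a diffeomorphism pushing $f$ to $f^*$.
\end{proposition}

\begin{proof}
We check the hypotheses above. Put $t=(X\cdot Y-\kappa)^{-1}$. Then $P=-t(Y-(X\cdot Y)X)$. Up to sign, $Y\mapsto P$ is the central projection from the point $\kappa X$, and it is an embedding of $\{X\cdot Y>\kappa_0\}$. Being projective, it maps $\mathcal U^*$ onto a solid ellipsoid. The same holds with $X$ and $Y$ exchanged. Next,
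\[
A=(1+\kappa t)\,\mathrm{Id}+P\otimes P,\qquad t=\frac{\kappa+\sqrt{1+(1-\kappa^2)|P|^2}}{1-\kappa^2}.
\]
The term $P\otimes P$ does not contribute when $v\perp w$. The Hessian of $t$ in $P$ is positive definite, both for $\kappa<1$ and for $\kappa>1$. So A3 holds.
\end{proof}

\subsection{The small face}
Let $R$ be large and $a>0$ small. Near the point $\eps Re$ we use the coordinates
\[
P(\xi,s)=\eps\Big(a\xi,\ R+\frac aR\,\varsigma\Big),\qquad \varsigma=\frac{\kappa}{\kappa-1}\Big(s+\frac12|\xi|^2\Big).
\]
The optical length from the source point $\eps\eta$ through $P(\xi,s)$ to the point $\kappa z/R$ of $\Sigma$ is
\[
\kappa\,|P(\xi,s)-(\eps\eta,0)|+|(\kappa z/R,1)-P(\xi,s)| .
\]
Subtract its value at $(\xi,s)=(0,0)$, which is a function of $\eta$ plus a function of $z$, and expand. The two terms give $(\eps a/R)\,\kappa(\varsigma-\xi\cdot\eta)$ and $-(\eps a/R)(\varsigma+\kappa\,\xi\cdot z)$ to leading order. So the difference equals $(\eps a\kappa/R)\,\Phi$, where
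\begin{equation}\label{small}
\|\Phi-\Phi_0\|_{C^m(\mathcal K)}\le C(R^{-2}+a)+o(1)\qquad\text{as }\eps\to0,
\end{equation}
and $C$ depends only on $n$ and $\kappa$. By \eqref{scaling} with $r=\kappa/R$, the face $\{P(\xi,u(\xi)):|\xi|\le2\}$ produces the irradiance
\begin{equation}\label{Ismall}
I_{\rm small}(\kappa z/R)=\frac{c_*}{|B_1|}\,G[\Phi,u](z),\qquad|z|\le\tfrac14,\qquad c_*=(a/\kappa)^n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:one}}
Fix $R$ so large that $CR^{-2}<\delta_0/3$ in \eqref{small}, and that $1/R$ is much smaller than the distance from $e$ to $\mathcal U$. Let $\mathcal U^*$ be the cap of directions from the origin to $B_{2\beta}\subset\Sigma$. Fix $\beta\le\kappa/(4R)$ so small that $X\cdot Y>\kappa_0$ and $Y\cdot Y'>\kappa_0$ for $X\in\ov{\mathcal U}$ and $Y,Y'\in\ov{\mathcal U^*}$.

Let $V$ and $g$ be given. Choose an open set $V_1$ with $V\subset V_1\Subset B_\beta$, such that $g$ is smooth and positive near $\ov V_1$ and $\int_{\ov V_1}g<\int_{\mathcal U}f$. Choose $\vartheta\in C_c^\infty(V_1)$ equal to $1$ on $V$. Fix $a$ with $Ca<\delta_0/3$ and $c_*<\min_{\ov V_1}g$.

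Extend $g-c_*$ from $\ov V_1$ to a smooth positive function on $\ov B_{2\beta}$ of total mass $\int_{\mathcal U}f$. Transfer this density to $\mathcal U^*$ by central projection, and let $\rho$ and $T$ be given by Proposition \ref{prop:point}. Let $\mathcal U'\Subset\mathcal U$ be a cap whose image under $T$ contains the directions to $\ov V_1$. The large face is $\{\lambda\rho(X)X:X\in\mathcal U'\}$.

Let $\lambda\to0$ and $\eps/\lambda\to0$. For each point of the source, the map sending $X$ to the point where the ray through $\lambda\rho(X)X$ meets $\Sigma$ converges in $C^\infty$ to $T$ followed by central projection. The convergence is uniform in the source point, and the flux carried by these rays converges in $C^\infty$ to $f$. Averaging over the source, we find that the irradiance $I_{\rm large}$ of the large face is smooth on $\ov V_1$ and tends to $g-c_*$ in $C^m(\ov V_1)$. Hence we can fix $\lambda$ so that, for all small $\eps$, the function $\Phi$ of \eqref{small} and
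\[
h(z)=|B_1|\Big(1+c_*^{-1}\big[\vartheta\,(g-c_*-I_{\rm large})\big](\kappa z/R)\Big)
\]
satisfy the hypotheses of Theorem \ref{thm:control}. With the resulting $u$, \eqref{Ismall} gives $I_{\rm large}+I_{\rm small}=g$ on $V$.

Finally, let the medium of index $\kappa$ fill the union of the segments that join the source to the two faces. Make the rest of the interface opaque. We must check that the two beams do not obstruct each other, and that no refracted ray returns to this set.

The segments to the large face lie within distance $\eps$ of the cone over $\mathcal U$. The small face, and the rays leaving it, stay away from them by the choice of $R$, because these rays make an angle $O(1/R)$ with $e$. These rays do not meet the small face again, since its slope is $O(1/R)$.

The rays leaving the large face start above the small face. In the cone over $\mathcal U$, the function $\log|P|-\log\big(\lambda\rho(P/|P|)\big)$ vanishes on the large face, and its gradient is a positive multiple of $(T(X)-\kappa X)/(X\cdot T(X)-\kappa)$, where $X=P/|P|$. It therefore increases along the incoming segments, away from the source. By the choice of $\beta$ it also increases along the refracted rays. So these rays do not return while they remain in the cone, and after leaving this convex cone they cannot come back to it. \qed

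\section{Sources of arbitrary size}\label{sec:main}

The system of Theorem \ref{thm:main} consists of a collimator, eleven thin lenses, and a second collimator used in reverse. The thin lenses divide the light into many channels. Each channel spreads a small part of the light over the whole target, using a small set of directions of arrival. One further channel is reserved for Theorem \ref{thm:control}.

\subsection{The collimator}

\begin{lemma}\label{lem:coll}
Let $p_1<1$. There is a system of $k+1$ lenses which turns each ray leaving the origin with $|p|\le p_1$ into a vertical ray through a point $\tau(p)$, where $\tau$ is a radial diffeomorphism onto its image. Dilate this system by the factor $R$, and let $(R\xi,\pi/R)$ be the outgoing ray that corresponds to the incoming ray $(x,p)$. Then
\begin{equation}\label{coll}
(\xi,\pi)\longrightarrow\big(\tau(p),\,-D\tau(p)^{-1}x\big)\qquad\text{as }R\to\infty,
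\end{equation}
in $C^\infty$ on compact sets.
\end{lemma}

\begin{proof}
Suppose that upward rays diverge from a point $O$. Take a lens whose lower face is a sphere about $O$, and whose upper face is a much larger sphere of radius $\varrho$ about $O+\kappa\varrho e$. Put $O'=O-(\kappa^{-1}-\kappa)\varrho e$. On the upper face we have $|P-O'|=|P-O|/\kappa$. So the outgoing rays diverge from $O'$, and $p$ has been multiplied by $\kappa$.

After $k$ such lenses of increasing size we have $|p|<\sqrt{1-\kappa^2}$. This means that the directions satisfy $X_{n+1}>\kappa$. The last lens has as its lower face the hyperboloid $\rho(X)=\mathrm{const}/(X_{n+1}-\kappa)$ about the current center, which makes the rays vertical. Its upper face is flat. The distance of the outgoing ray from the axis has positive derivative with respect to $|p|$. Thus $\tau$ is a radial diffeomorphism, and $D\tau$ is symmetric and invertible.

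Near $x=0$ the system defines a smooth symplectic map $(F_1,F_2)$ with $F_1(0,p)=\tau(p)$ and $F_2(0,p)=0$. Symplecticity gives $D_xF_2(0,p)=-D\tau(p)^{-1}$. Since $(\xi,\pi)=(F_1(x/R,p),RF_2(x/R,p))$, we obtain \eqref{coll}.
\end{proof}

Choose $p_0<1$ so that $\mathbf{H1}^\circ$ and $\mathbf{H2}^\circ$ remain true when $S$ and $\Theta$ are cut down to $|p|<p_0$. From now on $S$ and $\Theta$ denote these smaller sets. Fix $p_1\in(p_0,1)$. The first stop has a round opening and stands in front of the collimator. For large $R$ it passes all rays of $S$, and no ray with $|p|>p_1$. Let $\tilde S$ be the image of $S$ under the limit map in \eqref{coll}. It is an open set of pairs $(\xi,\pi)$, and $|\tilde S|=|S|$.

\subsection{Thin lenses}
Let $\varphi_0,\dots,\varphi_{10}$ be smooth functions on $\R^n$. Put $\psi_j=\varphi_j-|\xi|^2$ for $1\le j\le9$, and $\psi_j=\varphi_j-\frac12|\xi|^2$ for $j=0,10$. Above the collimator we place lenses $0,\dots,10$, whose flat lower faces are spaced $R^2$ apart. For $\xi$ in a large ball, lens $j$ has thickness
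\[
\mathrm{const}+\frac{\kappa}{1-\kappa}\,\psi_j(\xi)
\]
over the point $R\xi$. The other two stops lie on the flat faces of lenses $0$ and $1$. Above lens $10$ we put the mirror image of the collimator, so that $\Sigma$ is the mirror image of the source plane. Then $H=10R^2+O(R)$, and every large $H$ is attained.

In the variables $(\xi,\pi)$, the passage through lens $j$ and the passage to the next lens are smooth functions of $1/R$. By Snell's law, at $1/R=0$ they are
\[
(\xi,\pi)\mapsto(\xi,\pi+\na\psi_j(\xi)),\qquad(\xi,\pi)\mapsto(\xi+\pi,\pi).
\]
So, as $R\to\infty$, the whole system converges in $C^\infty$ on compact sets to the following \emph{limit system}. Let $\xi_j$ be the position of a ray at lens $j$. Let $-\xi_{-1}$ be the value of $\pi$ before lens $0$, and let $\xi_{11}$ be its value after lens $10$. Then
\begin{equation}\label{rec}
\xi_{j+1}+\xi_{j-1}=\na\varphi_j(\xi_j),\qquad0\le j\le10,
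\end{equation}
and the ray arrives at $\Sigma$ with the coordinates $(z,p)$ determined by
\begin{equation}\label{exit}
(\xi_{10},\xi_{11})=\big(-\tau(p),\,D\tau(p)^{-1}z\big).
\end{equation}
Up to constants, the optical length of a part of the ray converges to the corresponding part of the sum $\sum\varphi_j(\xi_j)-\sum\xi_j\cdot\xi_{j+1}$, apart from terms depending on one endpoint only.

Two rules follow directly from \eqref{rec}.
\begin{enumerate}
\item[(T)] If $(\xi_j)$ solves \eqref{rec} and $b_j$ are constant vectors, then $(\xi_j+b_j)$ solves \eqref{rec} for the functions $\varphi_j(\xi-b_j)+(b_{j+1}+b_{j-1})\cdot\xi$.
\item[(S)] Let $A$ be symmetric and invertible. If $\varphi_j,\varphi_{j+1},\varphi_{j+2}$ are the quadratic forms with Hessians $A,A^{-1},A$, then $(\xi_{j+2},\xi_{j+3})=(-A^{-1}\xi_{j-1},-A\xi_j)$.
\end{enumerate}

\subsection{Channels}\label{sec:channels}
The stop on lens $0$ will have finitely many openings $E_i$ with disjoint closures. Near $\ov E_i$ we take $\varphi_0=a_i\cdot\xi$, so that $\xi_1=a_i+\pi$. The values of $\pi$ that leave the collimator are bounded. We choose the $a_i$ so far apart that the beams coming from different openings are separated at lens $1$.

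Suppose that $P_i$ is open and $\ov E_i\times P_i\subset\tilde S$. Let the stop on lens $1$ have an opening $F'\Subset a_i+P_i$. Then the light through $F'$ consists exactly of the rays with $(\xi_0,\xi_1)\in E_i\times F'$, both in the limit system and for large $R$. We call this set of rays a \emph{channel}. Different openings $F'$ will have disjoint closures.

In each channel, $E_i$ will be a translate of $\lambda E$ and $F'$ a translate of $(\delta/\lambda)F$, for some bounded open sets $E,F$ and some $\lambda,\delta>0$. By (T) we may compute as if these translations were zero. We may also translate the channel freely at lenses $2,\dots,10$. At lenses $2,\dots,9$ we move different channels far apart. At lens $10$ they will be separated because, by \eqref{exit}, position there corresponds to direction of arrival, and the channels will use disjoint compact sets of directions. Consequently \emph{the functions $\varphi_1,\dots,\varphi_{10}$ can be chosen for each channel separately}, and then glued by cutoff functions. This is why the number of lenses does not depend on the number of channels.

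Lenses $1,2,3$ apply (S) with $A=\lambda\,\mathrm{Id}$. The rays of the channel are then described by
\begin{equation}\label{start}
(\xi_3,\xi_4)=(-y,-q),\qquad y\in E,\quad q\in\delta F .
\end{equation}
Lenses $4,5,6$ will be chosen below. We write their output as $(\xi_6,\xi_7)=(z^\circ/\nu,\ \nu p^\circ)$, with a scalar $\nu\ne0$, and we will have $p^\circ=O(\delta)$.

Given a direction $p_*\in\Theta$, let lenses $7,8,9$ apply (S) with $A=D\tau(p_*)/\nu$. Let $\varphi_{10}=0$, and translate the channel by $-\tau(p_*)$ at lens $10$. Then \eqref{exit} reads
\[
\tau(p)=\tau(p_*)+D\tau(p_*)p^\circ,\qquad z=D\tau(p)D\tau(p_*)^{-1}z^\circ .
\]
Hence
\begin{equation}\label{arrive}
z=z^\circ+O(\delta),\qquad p=p_*+p^\circ+O(\delta^2).
\end{equation}
These estimates hold together with all derivatives with respect to $(z^\circ,p^\circ/\delta)$, uniformly in $p_*$.

Choose open sets $V\subset V_1\Subset V_2$, with $V_2$ bounded and smooth, such that $g$ is smooth near $\ov V_2$ and $\mathbf{H1}^\circ$, $\mathbf{H2}^\circ$ hold for $\ov V_2$. Fix $r$ with $\ov V_2\subset B_{r/4}$, and fix $\vartheta\in C_c^\infty(V_1)$ equal to $1$ on $V$.

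\subsection{The control channel}\label{sec:cc}
Take $E=B_r$, $F=B_1$, a small number $\delta=\delta_*$, and $\lambda=\sqrt{\delta}$. Both openings are small, so the channel can be centered at any given point of $\tilde S$. Fix any $p_*\in\Theta$, and write $q=\delta\eta$. The opening on lens $1$ is a round window parametrized by $\eta\in B_1$.

Let lenses $4,5,6$ apply (S) with $A=-(r/\delta)\mathrm{Id}$, and put $\nu=-r/\delta$. From \eqref{start} we get
\[
\xi_5=y+r\eta,\qquad z^\circ=y,\qquad p^\circ=\delta\eta .
\]
The surface to be varied is the upper face of lens $5$. We introduce coordinates $(\xi,s)$ near it by putting $\xi_5=r\xi$ and subtracting $\delta rs$ from $\varphi_5$ in the formula for the thickness.

Consider the optical length from $\eta$ through the point $(\xi,s)$ to the point $rz$ of $\Sigma$. In the limit system $\xi_4=-\delta\eta$ depends on $\eta$ alone, and $\xi_6=-(\delta/r)z^\circ$. If the error terms in \eqref{arrive} are ignored, then $\xi_6=-\delta z$. Up to functions of $\eta$ alone and of $z$ alone, the length is then
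\[
\varphi_5(\xi_5)-\delta rs-\xi_5\cdot(\xi_4+\xi_6)
=-\delta r\Big(\frac12|\xi|^2+s-\xi\cdot(\eta+z)\Big)=-\delta r\,\Phi_0 .
\]
The derivative of the length in $\xi$ depends on the second leg only through $\xi_6$, and its derivative in $z$ is $rp$. By \eqref{arrive}, the ignored terms change both by $O(\delta^2)$ in $C^m$. Therefore, in the actual system, the length has the form \eqref{scaling} with $b=-\delta r$ and
\begin{equation}\label{cc}
\|\Phi-\Phi_0\|_{C^m(\mathcal K)}\le C\delta_*+o(1)\qquad\text{as }R\to\infty .
\end{equation}

The rays that enter this computation, for $(\eta,z,\xi,s)\in\mathcal K$, meet each lens in a bounded set. We reserve these sets for the control channel. At lens $10$ it suffices to reserve the directions $|p-p_*|\le20\delta_*$, because $p^\circ=\delta(\xi-z^\circ/r)$.

Now let the face be $s=u(\xi)$, with $\|u\|_{C^2}\le\frac1{10}$. The ray from $\eta$ to $rz$ with $|z|\le1/4$ has $y/r$ within $1/4$ of $z$. So it passes through the opening on lens $0$, and it is lit. By \eqref{scaling} the channel produces the irradiance
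\begin{equation}\label{Icc}
I_{\rm con}(rz)=\delta_*^n\,G[\Phi,u](z),\qquad|z|\le\tfrac14 .
\end{equation}

Let $\Theta'$ be $\Theta$ without the reserved closed ball. Let $\tilde S'$ be the set of $(\xi,\pi)\in\tilde S$ for which $\xi$ is outside the closed control opening on lens $0$. Put $c_*=\delta_*^n|B_1|$ and $g_1=g-c_*$. We fix $\delta_*$ so small that the reserved ball lies in $\Theta$, that $C\delta_*<\delta_0/2$ in \eqref{cc}, and that for some number $g_+$
\begin{equation}\label{room}
0<g_1<g_+<|\Theta'|\quad\text{on }\ov V_2,\qquad\int_{V_2}g_1<|\tilde S'| .
\end{equation}

\subsection{The main channels}

\begin{proposition}\label{prop:main}
Given $\eps'>0$, there are finitely many channels, taken from $\tilde S'$ and arriving with directions in disjoint compact subsets of $\Theta'$, with the following property. For all large $R$ their total irradiance $I_{\rm main}$ is smooth on $\ov V_1$, and $\|I_{\rm main}-g_1\|_{C^m(\ov V_1)}<\eps'$.
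\end{proposition}

\begin{proof}
Extend $g_1$ smoothly to $\R^n$, keeping $0<g_1<g_+$. Write $z=(z_1,z')$, and choose a smooth function $v_0$ with $\p_1^2v_0=g_1$. For small $\gamma>0$ put
\[
v(z)=\tfrac12|z'|^2+\gamma^2v_0(z),\qquad F=(-1,1)\times(-\gamma,\gamma)^{n-1}.
\]
On $\ov B_r$ the function $v$ is uniformly convex, and
\begin{equation}\label{det}
\det D^2v=\gamma^2\big(g_1+O(\gamma^2)\big)\quad\text{in }C^m .
\end{equation}
For $q\in\ov F$, the vector $D^2v(z)q$ has first component $\gamma^2g_1q_1+O(\gamma^3)$, and its remaining components are $q'+O(\gamma^2)$. So, for a suitable $C$ and small $\gamma$, all these vectors lie in a compact subset of the box
\[
\Pi=(-\gamma^2g_+,\gamma^2g_+)\times(-\gamma-C\gamma^2,\gamma+C\gamma^2)^{n-1}.
\]
Put $E=\na v(V_2)$. By \eqref{room} and \eqref{det}, for small $\gamma$,
\begin{equation}\label{count}
\frac{|\Pi|}{\gamma^2|F|}=g_+(1+C\gamma)^{n-1}<|\Theta'|,\qquad
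\frac{|E|}{\gamma^2}=\int_{V_2}g_1+O(\gamma^2)<|\tilde S'| .
\end{equation}
We fix $\gamma$ so that, in addition, the error $O(\gamma^2)$ in \eqref{det} has $C^m$ norm less than $\eps'/2$. From now on constants may depend on $\gamma$.

\emph{One channel.} All main channels use these sets $E$ and $F$, and one small number $\delta$. Take $\nu=1$, $\varphi_4=0$, $\varphi_5=v^*$ and $\varphi_6=v$, where $v^*$ is the Legendre transform of $v$. By \eqref{start} and \eqref{rec} we have $\xi_5=y$, and then
\[
z^\circ=\na v^*(y)+q,\qquad p^\circ=\na v(z^\circ)-\na v(z^\circ-q).
\]
Thus $p^\circ/\delta$ is an average of vectors $D^2v(\cdot)\,q/\delta$, and it lies in a fixed compact subset of $\Pi$. By \eqref{arrive}, for small $\delta$ the channel arrives with directions in a compact subset of $p_*+\delta\Pi$.

For each $q\in\delta\ov F$, the map $y\mapsto z$ is a small perturbation of the diffeomorphism $\na v^*:\ov E\to\ov V_2$. So it is an embedding whose image contains $\ov V_1$. Hence the rays of the channel that reach a given $z\in\ov V_1$ are parametrized by $q\in\delta F$, and they depend smoothly on $(z,q)$. In the limit system the irradiance of the channel is therefore
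\begin{equation}\label{one}
\int_{\delta F}|\det D_qp|\,dq=\delta^n|F|\,\big(\det D^2v(z)+O(\delta)\big)\quad\text{in }C^m(\ov V_1),
\end{equation}
uniformly in $p_*$. The same parametrization holds for large $R$. So the irradiance is then smooth on $\ov V_1$, and it converges in $C^m$ to \eqref{one} as $R\to\infty$.

\emph{The number of channels.} We use $J=\lfloor(\delta^n\gamma^2|F|)^{-1}\rfloor$ channels. By \eqref{det} and \eqref{one}, their total irradiance in the limit system differs from $g_1$ by at most $\eps'/2+O(\delta)$ in $C^m(\ov V_1)$. It remains to find room for them at both ends.

At the receiver we need $J$ disjoint translates of $\delta\Pi$ in $\Theta'$. As $\delta\to0$, their total volume tends to $|\Pi|/(\gamma^2|F|)$, which is less than $|\Theta'|$ by \eqref{count}. Since $\Pi$ is a box, a lattice tiling provides them for small $\delta$.

At the source, approximate $\tilde S'$ from inside by finitely many closed cubes of a grid in $\R^{2n}$. Fill the projections of these cubes to $\xi$-space with copies of $\ov E$, using Vitali's covering theorem. This gives finitely many translates $E_i$ of sets $\lambda_iE$, with disjoint closures, and open sets $P_i$, such that
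\[
\ov E_i\times P_i\subset\tilde S',\qquad\sum_i|E_i||P_i|>\gamma^{-2}|E| .
\]
Here we used the second inequality in \eqref{count}. Since $F$ is a box, $P_i$ contains $(1-o(1))\,\lambda_i^n|P_i|/(\delta^n|F|)$ translates of $(\delta/\lambda_i)\ov F$ which are disjoint. The total number of openings available on lens $1$ is thus
\[
(1-o(1))\,\frac{\sum_i|E_i||P_i|}{\delta^n|E||F|},
\]
which exceeds $J$ for small $\delta$. We fix such a $\delta$, and then take $R$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix the control channel as in Section \ref{sec:cc}. Choose the main channels by Proposition \ref{prop:main}, with $\eps'$ so small that
\[
h(z)=|B_1|+\delta_*^{-n}\big[\vartheta\,(g_1-I_{\rm main})\big](rz)
\]
satisfies $\|h-|B_1|\|_{C^m(\ov B_{1/4})}\le\delta_0$ for all large $R$. Assemble all channels into the eleven thin lenses as in Section \ref{sec:channels}.

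For every large $R$, \eqref{cc} gives $\|\Phi-\Phi_0\|_{C^m}\le\delta_0$. Theorem \ref{thm:control} then provides a smooth $u$ with $G[\Phi,u]=h$ on $\ov B_{1/4}$. The lit rays of the control channel meet lens $5$ in $|\xi|<3$. We may therefore cut $u$ off outside $B_4$ and use it to modify the upper face of that lens. This does not affect the main channels. By \eqref{Icc}, on $V$ we have
\[
I=I_{\rm main}+I_{\rm con}=I_{\rm main}+c_*+(g_1-I_{\rm main})=g .
\]

Every ray that passes the three stops belongs to a channel, so it arrives with $p\in\Theta$. The system has $2(k+1)+11=2k+13$ lenses. If $\kappa\le1/\sqrt2$ then $k=1$, and there are fifteen. \qed

\end{document}
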